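\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\nn}{\mathfrak n}
\newcommand{\hf}{\tfrac12}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Hess}{\mathrm{Hess}\,}

\title[Widths of individual excited resonances]{Widths of individual excited predissociation resonances in a non-integrable well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider $2\times2$ systems of semiclassical Schr\"odinger operators in the plane which model molecular predissociation. The bonding potential has an analytic well, which is not assumed to be separable or integrable. A small fixed energy interval below the crossing contains about $h^{-2}$ resonances. For most values of $h$, we find the exponent and the leading coefficient of the width of each of them, apart from a small proportion. The exponent is an action on a complexified KAM torus, as Wilkinson predicted for tunnelling between tori. It is strictly larger than the Agmon distance.
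\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the widths of highly excited predissociation resonances in two degrees of freedom. The energies lie below the crossing of the two potentials, in an interval that does not shrink with the semiclassical parameter $h$. We compute the asymptotics of most of these widths one by one.

For shape resonances, the width is at most $e^{-(2S+o(1))/h}$, where $S$ is the Agmon distance across the barrier. The asymptotics is known in every dimension for the lowest resonance \cite{HS2,FLM}. For highly excited states in several dimensions, the Agmon bound is known to be optimal if the state is not exponentially small at the points where the minimal geodesics leave the well \cite{Ma,DM}.

The Born--Oppenheimer approximation \cite{KMSW} leads to the same question for systems. Klein \cite{Kl} proved the upper bound, with the Agmon distance of the smaller of the two potentials. Grigis and Martinez \cite{GM} found the full expansion for the lowest resonance. Martinez and Sordoni \cite{MS} obtained the optimal lower bound for excited resonances, again under a condition on the state inside the well. In dimension one, the excited widths were computed by Fujii\'e, Martinez and Watanabe \cite{FMW} near the crossing energy and by Ashida \cite{As} below it. In \cite{As} the widths have the exact order $h^2e^{-2S/h}$.

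In several dimensions one expects the width to depend on the distribution of the energy among the vibrational modes. Wilkinson \cite{Wi} proposed in 1986 to compute tunnelling for a state on an invariant torus by continuing the torus and its WKB function into the complex domain; see also \cite{Cr}. For non-integrable systems this meets two obstacles. First, KAM tori have natural boundaries and may not continue far enough. Second, the state has small components in the resonance zones between the tori, and these may tunnel faster than its main part \cite{BSU,Sh}. KAM quasimodes \cite{Po} cannot decide this, since their error is much larger than $e^{-c/h}$. The reports of Rouleux \cite{Ro} and of Anikin and Rouleux \cite{AR} give splitting formulas for tori close to the one met by the minimal geodesic, where the action is the Agmon distance up to $o(1)$.

Here we prove a formula of Wilkinson's type for most resonances of small fixed energy. The resonance attached to the torus of action $I$ has a width of exact order $h^{5/2}e^{-2S(I)/h}$, with an explicit coefficient (Theorem \ref{main}). The action $S(I)$ exceeds the Agmon distance by a positive constant (Corollary \ref{cor}). So for most resonances the one dimensional exponent of \cite{As} is wrong in the plane, and the lower bound of \cite{MS} does not hold. We have to exclude a small set of values of $h$ and a small proportion of the resonances. We also take the interaction to be supported inside the island.

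The main step is to show that the eigenfunction decays in action space at a nearly optimal rate. In two degrees of freedom the KAM tori separate the energy surface. We attach a basis to each torus, gain a little decay across a thin layer around it, and then change to the basis of the next torus. The gaps between the layers are crossed by a spectral gap estimate, with no information on the dynamics inside them. This is in the spirit of the multiscale analysis of \cite{FS}. The spectral gap comes from a counting argument like that of Gomes and Hassell \cite{GH}. The decay gives the WKB form of the state in the forbidden region. We carry it through the crossing by a refinement of the Agmon estimates of \cite{HS1}, and to the sea by Gaussian packets.

Section \ref{s2} states the result. Section \ref{s3} reduces the problem to a self-adjoint one and constructs the tori. Section \ref{s4} introduces the bases, and Section \ref{s5} gives the quantization condition and the spectral gap. The localization is proved in Section \ref{s6}. Sections \ref{s7} and \ref{s8} follow the state through the barrier, and Section \ref{s9} concludes.

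\section{Assumptions and results}\label{s2}
On $L^2(\mathbb R^2)\oplus L^2(\mathbb R^2)$ let
$$P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=-h^2\Delta+V_j,\qquad W=r_0(x)+h\,r_1(x)\cdot\nabla,$$
and put $p_j=\xi^2+V_j(x)$.

\smallskip\noindent
\textbf{Assumption (A1)} The potentials are real, smooth and bounded with all their derivatives. We have $V_1>0$ outside $0$, $\liminf_{|x|\to\infty}V_1>0$ and $V_2(0)>0$. Outside a compact set $V_2$ is a negative constant, and the energy $0$ is non-trapping for $p_2$. The coefficients $r_0,r_1$ are real and belong to $C_0^\infty(\{V_2>0\})$. All these functions are analytic near $0$.

\smallskip\noindent
\textbf{Assumption (A2)} $V_1=\frac14(\mu_1^2x_1^2+\mu_2^2x_2^2)+\cO(|x|^3)$, with $0<\mu_1<\mu_2$ and $\mu_2/\mu_1$ irrational. The Birkhoff normal form $\mu\cdot I+\hf I\cdot MI+\cdots$ of $p_1$ satisfies the twist conditions $\det M\ne0$ and $\mu\cdot M^{-1}\mu\neq0$.

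\smallskip
Let $V=\min(V_1,V_2)$. Let $D(x)$ be the distance from $0$ for the metric $V_+dx^2$, and let $S_0$ be the distance from $0$ to the sea $\{V_2\le0\}$. Let $\varphi_0$ be the distance from $0$ for $V_1dx^2$, and let $d_\lambda$ be the distance to $\{V_2\le\lambda\}$ for $(V_2-\lambda)_+dx^2$.

\smallskip\noindent
\textbf{Assumption (A3)} Exactly one curve $\gamma$ of length $S_0$ joins $0$ to the sea, and it meets $\Sigma=\{V_1=V_2\}$ at a single point $x_*$. The functions $\varphi_0$ and $d_0$ are smooth near $x_*$, and $\Hess(\varphi_0+d_0)(x_*)>0$.

\smallskip
This is the simplest geometry of the kind treated in \cite{GM}. The function $\varphi_0+d_0$ has its minimum $S_0$ at $x_*$. Differentiating the eikonal equations gives $2\,\Hess(\varphi_0+d_0)\nabla\varphi_0=\nabla(V_1-V_2)$ there, so $\gamma$ crosses $\Sigma$ transversally. We parametrize $\gamma$ by $\gamma(0)=x_*$, with $\dot\gamma=2\nabla\varphi_0$ on the first arc and $\dot\gamma=-2\nabla d_0$ on the second. The functions $\varphi_0$ and $d_\lambda$, for small $\lambda$, are smooth along the respective arcs inside the island \cite{HS1,HS2}.

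By Poincar\'e's theorem there are analytic coordinates $Y_j=\sqrt{\mu_j}\,x_j+\cO(|x|^2)$ near $0$ in which $2\nabla\varphi_0\cdot\nabla=\sum\mu_jY_j\partial_{Y_j}$.

\smallskip\noindent
\textbf{Assumption (A4)} $Y_1Y_2\neq0$ on $\gamma\setminus\{0\}$ near $0$, and $r_0+r_1\cdot\nabla\varphi_0\neq0$ at $x_*$.

\smallskip
The first condition excludes only four of the geodesics leaving $0$. After reflections we may assume that $Y_1,Y_2>0$ on $\gamma$.

\begin{rem}\rm
Let $V_2$ be a decreasing function of the distance to a far away point, close to $1-x_1-x_2$ on a large ball. On that ball let $V_1=x_1^2+(1+a)^2x_2^2+b(x_1^4+x_2^4)$, with $a$ irrational and $0<b\ll a\ll1$. This gives an example for suitable $W$. The assumptions persist when any small analytic term of order $\cO(|x|^3)$ is added to $V_1$.
\end{rem}

For a small $\ep>0$, independent of $h$, we study the resonances in
$$\mathcal D_\ep=\{E\in\mathbb C;\ 0\le\re E\le\ep,\ -h<\im E\le0\}.$$
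Their number is $(1+\cO(\ep)+o(1))\mathcal N$, where $\mathcal N=\ep^2/(2\mu_1\mu_2h^2)$.

We now define the quantities in the formula. Proposition \ref{kam} gives a Cantor set $\mathcal K$ of actions. For $I\in\mathcal K$ with $I_1,I_2\asymp\ep$ there is an invariant torus $\Lambda_I$ of $p_1$, with energy $e(I)$ and frequency $\omega(I)$. We parametrize it by imaginary angles $\vartheta\in(i\mathbb R/2\pi i\mathbb Z)^2$ and continue it to complex $\vartheta$. For real $\vartheta$, the position $x$ is real and $\xi$ is imaginary. A piece of this sheet, continued along $\gamma$ by the flow $\dot x=-2i\xi$, $\dot\vartheta=\omega(I)$, is a graph $\xi=i\nabla\varphi_I(x)$ (Lemmas \ref{near} and \ref{phase}). Here $\varphi_I=\im\int\xi\,dx$, the integral being taken from the real torus. On this graph $\vartheta$ is a function of $x$.

The function $\varphi_I+d_{e(I)}$ has a non-degenerate minimum at a point $x_I\in\Sigma$ near $x_*$. Put
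$$S(I)=(\varphi_I+d_{e(I)})(x_I),\qquad H_I=\Hess(\varphi_I+d_{e(I)})(x_I).$$
The integral curve of $-2\nabla d_\lambda$ through $x$ reaches $\{V_2=\lambda\}$ after a time $\tau(x)$, at the point with arclength parameter $y(x)$. Taking $\lambda=e(I)$ and evaluating at $x_I$, we set
\begin{gather*}
\sigma_I=H_I^{-1}\nabla y\cdot\nabla y+2\int_0^{\tau(x_I)}|\nabla y|^2d\tau,\qquad \Theta(I)=\vartheta+\tau\,\omega(I),\\
A(I)=\frac{|\det\partial_x\vartheta|\,|\det\partial_x(\tau,y)|}{4\sqrt{\pi\sigma_I}\,\det H_I}\,(r_0+r_1\cdot\nabla\varphi_I)^2>0 .
\end{gather*}
The integral is taken along the curve through $x_I$.

\begin{thm}\label{main}
Assume (A1)--(A4), let $\delta>0$, and let $\ep>0$ be small enough. There is a set $\mathcal H\subset(0,1)$, with $\mathrm{meas}((0,h_0)\setminus\mathcal H)=\cO_\ep(h_0^3)$ as $h_0\to0$, such that the following holds for small $h\in\mathcal H$.

A proportion at least $1-\delta$ of the resonances in $\mathcal D_\ep$ are simple and can be labelled $E_m(h)$ by distinct $m\in\mathbb N^2$. For each label there is $I\in\mathcal K$ with $I_1,I_2\asymp\ep$ and $\nu:=m+(\hf,\hf)-I/h\in[-1,1]^2$, and, uniformly in $m$,
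\begin{align*}
\re E_m(h)&=e(I)+h\,\omega(I)\cdot\nu+\cO_\ep(h^2),\\
\im E_m(h)&=-h^{5/2}A(I)\,e^{2\nu\cdot\Theta(I)}\,e^{-2S(I)/h}\,\bigl(1+\cO_\ep(h^{1/13})\bigr).
\end{align*}
\end{thm}

Let $S_{\rm Ag}(\lambda)$ be the distance between $\{V_1\le\lambda\}$ and $\{V_2\le\lambda\}$ for $(V-\lambda)_+dx^2$.

\begin{cor}\label{cor}
For these resonances,
$$S(I)=S_0-\frac{I_1+I_2}2\log\frac1\ep+\cO(\ep),\qquad S(I)\ge S_{\rm Ag}(e(I))+c\,\ep\log\frac1\ep .$$
\end{cor}

\section{Preliminaries}\label{s3}
The constants $c,C>0$ and those in $\cO(\cdot)$ may depend on $\delta$, but not on $\ep,h,I,m$. A subscript $\ep$ allows dependence on $\ep$. We always take $\ep$ small and then $h$ small. We put
$$\rho=\ep^{\eta},\qquad \eta=\mu_1/(30\mu_2).$$
A quantity is \emph{negligible}, and is written $\nn$, if it is $\cO_\ep(e^{-c\rho^2/h})$. Sobolev norms are semiclassical.

\subsection{Resonances and eigenvalues}
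Let $R_2(E)$ be the continuation of $(P_2-E)^{-1}$ from $\im E>0$. By the non-trapping estimate \cite[Section 6.4]{DZ}, for every cutoff $\chi$ the operator $\chi R_2(E)\chi$ is holomorphic and $\cO(h^{-1})$ when $|\re E|$ is small and $|\im E|\le2h$. The resonances are the characteristic values of
$$\mathcal F(E)=P_1-E-h^2WR_2(E)W^*.$$
A resonant state $u=(u_1,u_2)$ is given by $\mathcal F(E)u_1=0$, $\|u_1\|=1$ and $u_2=-hR_2(E)W^*u_1$. For compactly supported $f$ we use the seminorm defined by
$$\|f\|_\lambda^2=\pi^{-1}\im\langle R_2(\lambda+i0)f,f\rangle .$$

Fix $\tilde V_2$ with $\inf\tilde V_2>0$ and $\tilde V_2=V_2$ near $\mathrm{supp}\,W\cup\{0\}$. Define $\tilde P$, $\tilde R_2$ and $\tilde{\mathcal F}$ with $\tilde V_2$ in place of $V_2$. The operator $\tilde P$ is self-adjoint. By Weyl's law it has $(1+\cO(\ep)+o(1))\mathcal N$ eigenvalues below $\ep$.

\begin{lem}\label{red}
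(i) The resonances near $\mathcal D_\ep$ correspond, with multiplicity, to the eigenvalues of $\tilde P$, up to errors $\cO(e^{-c/h})$. If an eigenvalue is simple and at distance at least $h^9$ from the others, then near $0$ the resonant state and the eigenfunction differ by $\cO(e^{-c/h})$.

(ii) For a resonance $E\in\mathcal D_\ep$ and every compact set $K$,
\begin{gather}
-\im E=\pi h^2\|W^*u_1\|^2_{\re E}\,(1+\cO(h^2)),\label{golden}\\
\|e^{\min(D,S_0)/h}u\|_{H^1(K)}\le e^{C\sqrt\ep/h}.\label{crude}
\end{gather}
\end{lem}
\begin{proof}
Suppose that $\inf V'>\re E$ and that $V'=V_2$ on the support of a cutoff $\chi_1$. With $R'=(-h^2\Delta+V'-E)^{-1}$ we have
\begin{equation}\label{res}
R_2f=\chi_1R'f+R_2\bigl((1-\chi_1)f-[P_2,\chi_1]R'f\bigr).
\end{equation}
Take $V'=\tilde V_2$. Agmon's estimate gives $\chi(R_2-\tilde R_2)\chi=\cO(e^{-c/h})$ for $\chi$ supported close to $\mathrm{supp}\,W\cup\{0\}$. Thus $\mathcal F-\tilde{\mathcal F}=\cO(e^{-c/h})$. Since $\tilde{\mathcal F}^{-1}$ is the upper left entry of $(\tilde P-E)^{-1}$, Rouch\'e's theorem for operators gives the correspondence. Moreover $(u_1,-h\tilde R_2W^*u_1)$ is a quasimode of $\tilde P$ with error $\cO(e^{-c/h})$. This proves (i).

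The same comparison gives $\partial_E(\chi R_2\chi)=\cO(1)$. Hence the imaginary part of $\langle\mathcal F(E)u_1,u_1\rangle=0$ yields \eqref{golden}.

Let $\Psi=(1-\sqrt\ep)\min(D,S_0-\sqrt\ep)$. On $Z=\{D\le S_0-\sqrt\ep\}$ we have $V_2\ge c\ep^{1/3}$ and
$$V_j-\re E-|\nabla\Psi|^2\ge\sqrt\ep\,V_j-\ep .$$
Use \eqref{res} with $\chi_1=1$ near $Z$. The last $R_2$ then acts on a function supported where $\Psi$ is maximal. We obtain $\|e^{\Psi/h}u_2\|_{H^1(K)}\le C_\ep\|e^{\Psi/h}u_1\|_{H^1}$. So the term $hWu_2$ is absorbed in Agmon's estimate for $P_1$. That estimate is coercive for $|x|\ge C\ep^{1/4}$, and elsewhere $\Psi\le C\sqrt\ep$. This gives \eqref{crude}.
\end{proof}

\subsection{The complex tori}
Put
$$z_j=(\hf\mu_jx_j-i\xi_j)/\sqrt{\mu_j},\qquad \zeta_j=(\hf\mu_jx_j+i\xi_j)/\sqrt{\mu_j}.$$
Then $p_1=\sum\mu_jz_j\zeta_j+\cdots$ has real Taylor coefficients and is symmetric in $(z,\zeta)$. We write $z\zeta=(z_1\zeta_1,z_2\zeta_2)$ and $\{f,g\}=\partial_\zeta f\cdot\partial_zg-\partial_zf\cdot\partial_\zeta g$. Let $\mathbb D(r)$ be the polydisc of radius $r$ in $\mathbb C^4$.

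For a large $N$, let $\kappa^N$ be a Birkhoff transformation, so that
$$p_1\circ\kappa^N=K(z\zeta)+\cO(|(z,\zeta)|^N).$$
Let $I_0(\omega)=(\nabla K)^{-1}(\omega)$. With a large constant $C_1$, put
\begin{gather*}
\mathcal A=\{\alpha\in\mathbb R;\ |q\alpha-p|\ge\ep^2q^{-2}\text{ for all integers } q\ge1,\ p\},\\
\Omega=\{\omega\in\mathbb R^2;\ |\omega-\mu|\le C_1\ep,\ \omega_1/\omega_2\in\mathcal A\}.
\end{gather*}
In an interval of length $\cO(\ep)$, the complement of $\mathcal A$ has measure $\cO(\ep^2)$.

The next result is Kolmogorov's theorem on a polydisc much larger than the real tori. Invariant varieties of this kind go back to Stolovitch \cite{St}.

\begin{pro}\label{kam}
For $\omega\in\Omega$ there are $I\in\mathbb R^2$, $e\in\mathbb R$ and a holomorphic canonical map $\kappa$ on $\mathbb D(\rho)$ such that
\begin{equation}\label{kolm}
p_1\circ\kappa=e+\omega\cdot J+\sum F_{ij}J_iJ_j,\qquad J=z\zeta-I,\qquad |F_{ij}|\le C .
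\end{equation}
The map $\kappa$ has real Taylor coefficients and commutes with $z\leftrightarrow\zeta$. The differences $I-I_0(\omega)$, $e-K(I_0(\omega))$ and $\kappa-\kappa^N$, and their Lipschitz constants in $\omega$, are $\cO(\ep^{20})$.
\end{pro}
\begin{proof}
Use the norms $\|f\|_r=\sum|f_{\alpha\beta}|r^{|\alpha|+|\beta|}$ for $\rho\le r\le2\rho$. Here $|\cdot|$ is the supremum over $\Omega$ plus $\ep$ times the Lipschitz constant. Call a series reduced if none of its monomials is divisible by a $z_j\zeta_j$. Since $|I|\le C\ep\ll\rho^2$, division of monomials gives
$$f=f^0+f^1\cdot J+\sum f^2_{ij}J_iJ_j,$$
with $f^0,f^1$ reduced and all norms at most $C\rho^{-4}\|f\|_r$. The operator $\mathcal L=\{\omega\cdot J,\cdot\}$ multiplies $z^\alpha\zeta^\beta$ by $\omega\cdot(\alpha-\beta)$. On reduced series without constant term, its inverse is bounded by $(\ep s)^{-C}$ from radius $r$ to radius $r-s$.

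Consider $e+\omega\cdot J+\sum F_{ij}J_iJ_j+R$, where $F$ is symmetric and $F=M/2+\cO(\rho)$. We solve
$$\mathcal LG^0+R^0=\mathrm{const},\qquad \mathcal LG^1_j+R^1_j+2\sum_i\bigl(F_{ij}(\{J_i,G^0\}+b_i)\bigr)^0=0 .$$
The vector $b\in\mathbb R^2$ is chosen to cancel the constant terms of the second equation, which is possible because $\det M\neq0$. Compose with the time one flow of $G=G^0+G^1\cdot J$ and replace $I$ by $I+b$. The result has the same form. On the radius $r-s$, the quantities $G$, $b$ and the changes of $e$ and $F$ are bounded by $(\ep s)^{-C}\|R\|_r$. The new remainder is bounded by $(\ep s)^{-C}\|R\|_r^2$. The exponent $C$ does not depend on $N$.

Start from $p_1\circ\kappa^N$, with $I=I_0(\omega)$ and $\|R\|_{2\rho}=\cO(\ep^{\eta N})$. Lose $s=2^{-j-1}\rho$ at step $j$. For large $N$ the iteration converges with the stated bounds. At each step $R$ is real and symmetric and $G$ is real and antisymmetric, which gives the symmetries of $\kappa$.
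\end{proof}

The map $\omega\mapsto I$ is bi-Lipschitz. We call its image $\mathcal K$ and write $\omega(I)$, $e(I)$, $\kappa_I$. The entries of $I\in\mathcal K$ may have either sign. When they are positive, $\Lambda_I$ is the image under $\kappa_I$ of $z_j=\sqrt{I_j}e^{\vartheta_j}$, $\zeta_j=\sqrt{I_j}e^{-\vartheta_j}$.

\section{Bases attached to the tori}\label{s4}
We identify the Hermite functions of the quadratic part of $P_1$ with the monomials $e_m(z)=z^m/\sqrt{m!h^{|m|}}$. They are the coefficients of $e_m(\zeta)$ in
\begin{equation}\label{herm}
(2\pi h)^{-1/2}(\mu_1\mu_2)^{1/4}\exp\Bigl(\frac1h\sum_j\bigl(-\tfrac14\mu_jx_j^2+\sqrt{\mu_j}\,x_j\zeta_j-\hf\zeta_j^2\bigr)\Bigr).
\end{equation}
The kernel of a matrix $A$ is $A(z,\zeta)=\sum A_{mm'}e_m(z)e_{m'}(\zeta)$, and its Wick symbol is $A(z,\zeta)e^{-z\cdot\zeta/h}$. The symbol $z^\alpha\zeta^\beta$ corresponds to $z^\alpha(h\partial_z)^\beta$.

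Let $B(r)=\{m\in\mathbb N^2;\ hm_1,hm_2\le r^2\}$, and let $\Pi_r$ be the corresponding projection. Suppose that a weight $w>0$ on $B(r')$ satisfies
\begin{equation}\label{adm}
\bigl(w(m)/w(m')\bigr)^{\pm1}\sqrt{hm_j}\le r/2\quad\text{when $m-m'$ is the $j$th unit vector.}
\end{equation}
Then $z_j$ and $h\partial_{z_j}$ have weighted norm at most $r/2$. Cauchy's inequalities give
\begin{equation}\label{wick}
\|w\,\Pi_{r'}A\,\Pi_{r'}w^{-1}\|\le16\sup_{\mathbb D(r)}|A(z,\zeta)e^{-z\cdot\zeta/h}| .
\end{equation}

Let $\rho_1=\rho/12$, and let $\rho_2\gg\rho_3$ be small fixed multiples of $\rho$. Put $X=\ell^2(B(\rho_3))$. A weight on $B(\rho_3)$ is \emph{admissible} if it satisfies \eqref{adm} with $r=\rho_2$ and $\max w/\min w\le e^{\rho^3/h}$. Negligible errors stay negligible in such weighted norms. On $X$ we also write $J$ for the multiplication by $h(m+(\hf,\hf))-I$.

\begin{pro}\label{frames}
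For $I\in\mathcal K$ there are maps $T_I:X\to L^2(\mathbb R^2)$ with the following properties. The operator bounds hold uniformly for all admissible weights.

(i) $T_I^*T_I=1+\cO_\ep(h)$ and $T_I^*T_{I'}=\cO(e^{|I-I'|/h})$.

(ii) For $|\lambda|\le2\ep$, the matrix $H=H^I=T_I^*(\tilde P-\lambda)T_I$ on $X^2$ satisfies $H_{12},H_{21}=\cO(h)$, $H_{22}=V_2(0)+\cO(\rho)$ and
\begin{equation}\label{H11}
H_{11}=(1+hB)L+\sum\hat F_{ij}J_iJ_j+h\sum\hat F_iJ_i+h^2B',
\end{equation}
where $L=e(I)-\lambda+\omega(I)\cdot J$. Here $\hat F_{ij},\hat F_i=\cO(1)$ and $B,B'=\cO_\ep(1)$. Up to negligible errors, all these operators have Wick symbols on $\mathbb D(\rho_2)$ with expansions in powers of $h$.

(iii) For $|x|\le\rho_3$, the value $T_Ie_m(x)$ is, up to a negligible error, the coefficient of $e_m(\zeta)$ in a function
$$K_I(x,\zeta)=(2\pi h)^{-1/2}\bigl((\det\partial_x\partial_\zeta\Xi)^{1/2}+\cO_\ep(h)\bigr)e^{\Xi(x,\zeta)/h}$$
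holomorphic on $\mathbb D(\rho_2)$. The phase has real coefficients and generates $\kappa_I$, in the sense that $\kappa_I$ maps $(\partial_\zeta\Xi,\zeta)$ to $(x,\xi)=(x,-i\partial_x\Xi)$. It satisfies $\re\Xi=|\zeta|^2/2$ at real points of the graph, and
\begin{equation}\label{Xi}
\Xi=-\varphi_0(x)+Y(x)\cdot\zeta+\cO(|\zeta|^2)+\cO(\ep^{10}).
\end{equation}

(iv) Every normalized eigenfunction of $\tilde P$ with eigenvalue at most $2\ep$ is at negligible $H^1$ distance from $T_IX^2$.
\end{pro}
\begin{proof}
\emph{Definition.} Since $\kappa_I=\mathrm{id}+\cO(\rho^2)$, there is a function $\Phi_I=z\cdot\zeta+\cO(\rho^3)$ on $\mathbb D(\rho/2)$, with real coefficients, such that $\kappa_I(\partial_\zeta\Phi_I,\zeta)=(z,\partial_z\Phi_I)$. We fix its constant term by $2\re\Phi_I=|z|^2+|\zeta|^2$ at real points of the graph. Let $U_I$ have the kernel $(\det\partial_z\partial_\zeta\Phi_I)^{1/2}e^{\Phi_I/h}$, and put $T_I=\Pi_{\rho_1}U_I\Pi_{\rho_3}$.

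\emph{Composition.} The Wick symbols of the entries of $\tilde P$ are Gaussian convolutions of functions analytic near $0$. So they are holomorphic near $0$ and have expansions in $h$. Thus all our kernels have the form $ae^{\Phi/h}$ with $\Phi=z\cdot\zeta+\cO(\rho^3)$. By \eqref{wick}, their entries on $B(\rho_1)$ are $\cO(e^{C\rho^3/h-|m-l|})$. Hence the level at which a product is truncated has a negligible effect on its entries in a much smaller box.

For two such kernels on $\mathbb D(r)$, take fixed multiples $r''\ll r'\ll r$ of $\rho$ and consider on $\mathbb D(r'')$ the integral
$$(\pi h)^{-2}\int_{|v_1|,|v_2|<r'}A(z,\bar v)A'(v,\zeta)e^{-|v|^2/h}\,d^4v .$$
It is the kernel of $A\Gamma A'$, where $\Gamma$ is diagonal and $\Gamma_l$ is the mass of $e_l$ in the domain of integration. For $l\in B(r'/2)$, the difference $\Gamma_l-1$ is negligible. The other $l$ contribute negligibly, by Cauchy's inequalities. So the integral represents the truncated product.

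After dilation by $\rho$, its phase is an $\cO(\rho)$ perturbation of a Gaussian one. By analytic stationary phase \cite[Section 2]{Sj}, the integral again has the form $ae^{\Phi/h}$. The new phase is the critical value, and it generates the composed canonical map. The radii and the constant in the negligible errors are uniform in $\ep$. The Hessian formula shows that amplitudes $(\det\partial_z\partial_\zeta\Phi)^{1/2}$ compose, to leading order, to the amplitude of the same form.

For $U_I^*U_{I'}$ the phase is $z\cdot\zeta+\cO(\ep|I-I'|)$, and for $I=I'$ the amplitude is $1+\cO_\ep(h)$. With \eqref{wick} this gives (i). Taking \eqref{herm} as the left factor gives (iii). For \eqref{Xi}, note that $\kappa^N$ on $\{\zeta=0\}$ parametrizes $\{\xi=i\nabla\varphi_0\}$ by $z=Y$ up to $\cO(|z|^{N-1})$, because the formal linearization is unique.

\emph{Proof of (ii).} The bounds on $H_{12}$, $H_{21}$ and $H_{22}$ follow from the leading symbols. The amplitude of $U_I$ is the Liouville half-density on the graph of $\kappa_I$, so it solves the first transport equation \cite[Theorem 25.2.4]{Ho}. Hence the amplitudes of $P_1U_I$ and $U_I(p_1\circ\kappa_I)^w$ agree modulo $h^2$. This gives $H_{11}=(1+hB)(p_1\circ\kappa_I-\lambda)^w$ modulo $h^2$.

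The Wick symbol of $f^w$ is $f+\frac h2\partial_z\cdot\partial_\zeta f+\cO(h^2)$. So $(\omega\cdot J)^w$ is the operator $\omega\cdot J$. The symbols of $(F_{ij}J_iJ_j)^w$ and of the product $\mathrm{Wick}(F_{ij})J_iJ_j$ have the same term $h\delta_{ij}F_{ij}z_i\zeta_i$. Their other terms of order $h$ contain a factor $J$. Those with just one such factor involve only $F$, $z_k\partial_{z_k}F$ and $\zeta_k\partial_{\zeta_k}F$, which are $\cO(1)$. Thus \eqref{kolm} gives \eqref{H11}.

\emph{Proof of (iv).} Let $u$ be the eigenfunction and fix a small $a>0$. We first show that its Hermite components with $h|m|\ge a\rho^2$ are negligible. Let $w=\exp\min(|m|,a\rho^2/h)$ and $n=\lfloor\rho^2/h\rfloor$. The operator $w\tilde Pw^{-1}-\tilde P$ has no entries between two indices with $h|m|\ge a\rho^2$, and the harmonic oscillator commutes with $w$.

Replace the remaining coefficients by their Taylor polynomials of degree less than $n$. The error is at most $(C|x|)^n$ on $\mathbb R^2$, and $\||x|^n\Pi_\rho\|\le(C\rho)^n$. On the degrees involved, $x_j$ and $h\partial_{x_j}$ have weighted norm $\cO(\rho)$. So the diagonal blocks of $w\tilde Pw^{-1}-\tilde P$ are $\cO(\rho^3)$ and $\cO(\rho)$, and the others are $\cO(h)$. G\aa rding's inequality gives
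$$\tilde P+\rho^2\,\mathbf 1_{\{h|m|\le a\rho^2/2\}}\ge\mathrm{diag}(c\rho^2,c).$$
From $\re\langle w(\tilde P-\lambda)u,wu\rangle=0$ we get $\|wu\|\le Ce^{a\rho^2/2h}$, which proves the claim.

Let $f$ be the part of $u$ with $h|m|<a\rho^2$. On $X$, the product $U_I\Pi_{\rho_1}U_I^*$ equals $1+hB''$ up to a negligible error, where $B''$ has a bounded Wick symbol. Put $g=\Pi_{\rho_3}U_I^*(1+hB'')^{-1}f$. Apply \eqref{wick} with the weight $e^{|m|}$. If $a\rho^2\ll\rho_3^2$, it shows that all truncations in $T_Ig$ have a negligible effect. Thus $T_Ig=u+\nn$ in $L^2$. The $H^1$ bound follows by interpolation with $H^2$.
\end{proof}

By (iv) and the min-max principle, the eigenvalues of $\tilde P$ below $2\ep$ agree up to negligible errors with the Ritz values on $T_IX^2$. These are the $\lambda$ for which $H^I$ is singular. This holds for every $I\in\mathcal K$.

\section{Quantization condition}\label{s5}
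\begin{lem}\label{quasi}
Let $I\in\mathcal K$ with $I_j\ge\delta\ep$, and let $\nu=m+(\hf,\hf)-I/h\in[-1,1]^2$. There are polynomials $q_j(\nu)$, depending on $I$, with coefficients $\cO_\ep(1)$ and with $\nabla q_2=\cO(1)$, such that for
$$\lambda=\lambda_m:=e(I)+h\,\omega(I)\cdot\nu+\sum_{j=2}^8h^jq_j(\nu)$$
there is $g=(e_m,0)+\cO_\ep(h)$ with $H^Ig=\cO_\ep(h^9)$.
\end{lem}
\begin{proof}
Index the sites by $m+k$. On $e_{m+k}$, the operator $z^\alpha(h\partial_z)^\beta$ is a shift times a product of factors $(I_j+h(\nu_j+l-\hf))^{1/2}$ with integers $l$. So, on rapidly decreasing sequences in $k$, the matrix $H^I$ has an expansion in $h$ whose coefficients are polynomial in $\nu$.

The leading term of $H_{22}$ is an invertible convolution. That of $H_{11}$ is $h\,\omega\cdot k$, and $|\omega\cdot k|\ge c\ep^2|k|^{-2}$ for $k\ne0$. So the Rayleigh--Schr\"odinger equations can be solved at every order, and their component $k=0$ determines $q_j$. By \eqref{H11}, $q_2$ depends on $\nu$ only through the diagonal entries of $\sum\hat F_{ij}\nu_i\nu_j+\sum\hat F_i\nu_i$.
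\end{proof}

Thus $\tilde P$ has an eigenvalue $\lambda_m+\cO_\ep(h^9)$. We show next that it is usually isolated.

Let $\mathcal A^*$ be the set of $\alpha\in\mathcal A$ such that
\begin{equation}\label{dens}
\mathrm{meas}([\alpha-r,\alpha+r]\setminus\mathcal A)\le\sqrt\ep\,r\qquad(0<r\le C\ep).
\end{equation}
By the Hardy--Littlewood maximal inequality, its complement has measure $\cO(\ep^{3/2})$ in an interval of length $\cO(\ep)$. Let $\Gamma_0$ be the line $\{I;\ \det(\mu,MI)=0\}$, and put
$$\mathcal K^*=\{I\in\mathcal K;\ I_j\ge\delta\ep,\ \mu\cdot I\le(1-\delta)\ep,\ \mathrm{dist}(I,\Gamma_0)\ge\delta\ep,\ \omega_1/\omega_2\in\mathcal A^*\}.$$
Its area is at least $(1-C_0\delta)h^2\mathcal N$. In this section $C_0$ denotes constants independent of $\delta$.

We call a pair $(m,I)$, with $I\in\mathcal K^*$ and $\nu\in[-1,1]^2$, \emph{isolated} if $\tilde P$ has exactly one eigenvalue, counted with multiplicity, within $h^8/2$ of $\lambda_m$.

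\begin{pro}\label{sep}
For $h$ in a set $\mathcal H$ as in Theorem \ref{main}, there are at least $(1-C_0\delta)\mathcal N$ isolated pairs with distinct $m$ and distinct eigenvalues.
\end{pro}
\begin{proof}
Let $h$ vary in $[h_1,h_1+h_1^2]$. Let $\mathcal M$ be the set of $m$ such that the square $h_1(m+[0,1]^2)$ meets $\mathcal K^*$, and choose $I(m)$ in the intersection. Then $\#\mathcal M\ge(1-C_0\delta)\mathcal N$, and $\nu\in[-1,1]^2$ on the whole interval.

With $Q(I)=\omega(I)\cdot I-e(I)$, Lemma \ref{quasi} gives
$$\frac d{dh}\frac{\lambda_m}h=h^{-2}\bigl(Q(I(m))+\cO(\ep h)\bigr).$$
Write $I=I(m)$ and $I'=I(m')$. If $|Q(I)-Q(I')|\ge C\ep h_1$, then $|\lambda_m-\lambda_{m'}|\le h^8$ only on a set of $h$ of measure $\cO_\ep(h_1^8)$. We remove these sets for all $\cO(h_1^{-4})$ pairs. Summing over the intervals, we remove a measure $\cO_\ep(h_0^3)$ from $(0,h_0)$.

Fix one of the remaining $h$. Call $m'\neq m$ a partner of $m$ if $|\lambda_m-\lambda_{m'}|\le h^8$. For partners we have $e(I)-e(I')=\cO(h)$ and $Q(I)-Q(I')=\cO(\ep h)$.

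By Proposition \ref{kam}, the functions $e-\mu\cdot I$ and $Q-\hf I\cdot MI$ have Lipschitz constants $\cO(\ep)$ and $\cO(\ep^2)$. Hence, for $I,I'\in\mathcal K^*$ on the same side of $\Gamma_0$,
\begin{equation}\label{inj}
|I-I'|\le C|e(I)-e(I')|+C\ep^{-1}|Q(I)-Q(I')| .
\end{equation}
The same proposition gives, for $m,m+k\in\mathcal M$ with $|k|\le C$,
\begin{equation}\label{diff}
\lambda_{m+k}-\lambda_m=h\bigl(\omega(I(m))\cdot k+\cO(\ep^{10})\bigr).
\end{equation}
Since $\mu_2/\mu_1$ is irrational, these two facts show that partners lie on opposite sides of $\Gamma_0$.

Cut $\mathbb N^2$ into square blocks of side $\lceil1/\delta\rceil$. Suppose that $m$ and $m+k$ lie in one block and have partners $m'$ and $m'+k'$. By \eqref{inj}, $|k'|\le C$. By \eqref{diff},
$$\omega(I)\cdot k=\omega(I')\cdot k'+\cO(\ep^{10}).$$
So $\mu\cdot(k-k')=\cO(\ep)$, which forces $k=k'$. Then $(\omega(I)-\omega(I'))\cdot k=\cO(\ep^{10})$, while $|\omega(I)-\omega(I')|\ge c\ep$. Therefore all such $k$ are collinear.

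It follows that at most $C_0\delta\mathcal N$ elements of $\mathcal M$ have a partner. For the others, the intervals of radius $h^8/2$ about $\lambda_m$ are disjoint, and each contains an eigenvalue. By Weyl's law, at most $C_0\delta\mathcal N$ of them contain two.
\end{proof}

\section{Localization on the torus}\label{s6}
From now on we fix an isolated pair $(m^0,I^0)$, with eigenvalue $\lambda$ and normalized eigenfunction $\tilde u$. For every $I\in\mathcal K$, choose $c^I\in X^2$ with $T_Ic^I=\tilde u+\nn$ in $H^1$. Then $H^Ic^I=\nn$. Since the Ritz values have the same gap as the eigenvalues,
\begin{equation}\label{gap}
\mathrm{dist}(g,\mathbb Cc^I)\le Ch^{-8}\|H^Ig\|+\nn\|g\|\qquad(g\in X^2).
\end{equation}
By Lemma \ref{quasi} we may assume that $c^{I^0}=(e_{m^0},0)+\cO_\ep(h)$.

Let $C_2$ be a large constant, with $C_1$ large compared with $C_2$. Put $R=\log(\rho/\sqrt\ep)-C$. Then a weight is admissible if it depends only on $m_1$, changes by at most a factor $e^R$ per step, and is constant for $hm_1\ge3C_2\ep$. For $hp\le3C_2\ep$ we set
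$$N(I,p)=\|e^{-R(p-m_1)_+}c^I\| .$$
This is non-increasing in $p$. Since $c^{I'}=(T_{I'}^*T_{I'})^{-1}T_{I'}^*T_Ic^I+\nn$, Proposition \ref{frames}(i) gives
\begin{equation}\label{change}
N(I',p)\le Ce^{|I-I'|/h}N(I,p)+\nn .
\end{equation}

Call a site $m$ \emph{elliptic} for $I$ if $|L|\ge C_*|J|^2+h^{3/2}$ at $m$, where $C_*$ is a large constant.

\begin{lem}\label{ell}
Let $\mathcal S$ be a set of elliptic sites and let $w$ be admissible. If $g=(g_1,g_2)$ and $g_1$ is supported in $\mathcal S$, then
$$\|wLg_1\|+h\|wg_2\|\le C\|w\mathbf 1_{\mathcal S}(Hg)_1\|+Ch\|w(Hg)_2\| .$$
\end{lem}
\begin{proof}
By \eqref{H11}, $\|w(H_{11}-L)g_1\|\le\hf\|wLg_1\|$. Hence
$$\hf\|wLg_1\|\le\|w\mathbf 1_{\mathcal S}(Hg)_1\|+Ch\|wg_2\| .$$
The second row gives $\|wg_2\|\le C\|w(Hg)_2\|+Ch\|wg_1\|$. We combine the two and use $h^2\ll|L|$ on $\mathcal S$.
\end{proof}

\begin{lem}\label{barrier}
Suppose that all sites with $a\le m_1\le b$ are elliptic for $I$, that $hb\le 3C_2\ep$, and that $N(I,a)\le1/2$. Then
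$$N(I,b)\le h^{-23}e^{-R(b-a)}N(I,a)+\nn .$$
\end{lem}
\begin{proof}
Choose an integer $p$ with $h^{12}\le e^{-R(b-p)}\le h^{11}$. If $p<a$, the claim follows from monotonicity. Otherwise put
$$c=c^I,\qquad \Pi=\mathbf 1_{\{m_1\ge p\}},\qquad w=e^{-R|\min(m_1,b)-p|}.$$
Apply Lemma \ref{ell} to $(\mathbf 1_{\mathcal S}c_1,c_2)$, where $\mathcal S$ is the strip. We obtain
\begin{equation}\label{strip}
\|wc\|\le Ch^{-3/2}\bigl(e^{-R(p-a)}N(I,a)+e^{-R(b-p)}\|\Pi c\|\bigr)+\nn .
\end{equation}

Next, $H\Pi c=(1-\Pi)H\Pi c-\Pi H(1-\Pi)c+\nn$. The matrix $H$ is bounded for the two weights that equal $w$ on one side of $p$ and $1$ on the other. Hence $\|H\Pi c\|\le C\|wc\|+\nn$. By \eqref{gap}, there is $\beta\in\mathbb C$ with
$$\|\Pi c-\beta c\|\le Ch^{-8}\|wc\|+\nn .$$
Since $\|\Pi c\|\le N(I,a)\le1/2$, we have $\|(1-\Pi)c\|\ge1/2$. Applying $1-\Pi$ therefore bounds $|\beta|$, and we get
$$\|\Pi c\|\le Ch^{-8}\|wc\|+\nn .$$
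So the term $\|\Pi c\|$ in \eqref{strip} is absorbed. Finally $N(I,b)\le N(I,p)\le\|wc\|+\|\Pi c\|$.
\end{proof}

Define the admissible weight
$$w_*(m)=\prod_{j=1}^2\ \prod_{m_j^0<l\le m_j}\max\bigl(1,\rho^2/\sqrt{hl}\bigr).$$

\begin{pro}\label{loc}
$\|w_*(c^{I^0}-(e_{m^0},0))\|=\cO_\ep(h^{4/5})$.
\end{pro}
\begin{proof}
\emph{The tori on the energy surface.} Since $\mu\cdot M^{-1}\mu\neq0$, the energy $e$ is strictly monotone on each ray of $\Omega$. So each ratio $\alpha\in\mathcal A$ near $\mu_1/\mu_2$ gives one $I\in\mathcal K$ with $e(I)=e(I^0)$. By Proposition \ref{kam}, the map $\alpha\mapsto I$ is Lipschitz close to a regular parametrization of the curve $K=e(I^0)$. The tangent of this curve is nearly orthogonal to $\mu$. Thus $\alpha\mapsto I_1$ is monotone and bi-Lipschitz.

Let $\ell=\lceil\log^2h\rceil$. Among these tori, let $I^{j+1}$ be the one with the least first coordinate satisfying $I_1^{j+1}\ge I^j_1+h\ell$. We continue until $I_1^j\ge2C_2\ep$. The intervals $(I_1^j+h\ell,I_1^{j+1})$ contain the first coordinate of no such torus. So \eqref{dens} gives
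\begin{equation}\label{count}
jh\ell\ge(1-C\sqrt\ep)(I_1^j-I_1^0),\qquad\sum_{i<j}|I^{i+1}-I^i|\le Cjh\ell .
\end{equation}

\emph{One layer.} Let $a_j=\lceil I_1^j/h\rceil+2$, and consider the strip $a_j\le m_1\le a_j+\ell$ in the basis of $I^j$. There $J_1=\cO(h\ell)$ and $e(I^j)-\lambda=\cO(h)$. Sites with $|J_2|\ge Ch\ell$ are elliptic, because there $|L|\ge c|J|$ and $|J|\le C\rho^2$. At two of the other sites, the values of $L$ differ by at least $c\ep^2h\ell^{-2}\gg h^{3/2}$. So at most one site of the strip is not elliptic.

Apply Lemma \ref{barrier} on each side of that site, and then \eqref{change}. Fixed powers of $1/h$ are smaller than $e^\ell$. As long as $N(I^j,a_j)\le1/2$, we obtain
$$N(I^{j+1},a_{j+1})\le e^{|I^{j+1}-I^j|/h}e^{-(R-1)\ell}N(I^j,a_j)+\nn .$$

\emph{Iteration.} Since $a_0>m_1^0$, we have $N(I^0,a_0)\le e^{-R}+\cO_\ep(h)\le1/2$. By induction and \eqref{count},
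$$N(I^j,a_j)\le e^{-(R-C)j\ell}+\nn,$$
and the condition $N\le1/2$ persists. We return to the basis of $I^0$ by \eqref{change} and use \eqref{count} once more. The same argument applies to $m_2$. With $k=m-m^0$ we conclude that
\begin{equation}\label{decay}
|c^{I^0}(m)|\le e^{2R\ell}\,(C\sqrt\ep/\rho)^{k_i}\qquad\text{if } k_i\ge0,\ hm_i\le C_2\ep .
\end{equation}

\emph{The remaining sites.} In the basis of $I^0$ we have $L=h\,\omega\cdot k+\cO_\ep(h^2)$. Write $|k|=|k_1|+|k_2|$, and let $\mathcal S$ be the set of $k\neq0$ with $|k|\le h^{-1/10}$ or $|\mu\cdot k|\ge\mu_1|k|/2$. These sites are elliptic, and $|L|\ge c_\ep h^{6/5}$ on them.

For every other $k\ne0$, the two entries have opposite signs and comparable sizes. Since $m\ge0$, this gives $hm_1,hm_2\le C_2\ep$. If $k_i$ is the positive entry, \eqref{decay} yields
$$w_*|c^{I^0}|\le e^{2R\ell}(C\rho)^{k_i}=\cO(h^\infty).$$
Finally, the two components of $H(e_{m^0},0)$ are $\cO_\ep(h^2)$ and $\cO(h)$ in the weighted norm. Lemma \ref{ell}, applied to $(\mathbf 1_{\mathcal S}c_1,c_2)$, gives
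$$\|w_*L\mathbf 1_{\mathcal S}c_1\|+h\|w_*c_2\|=\cO_\ep(h^2).\qedhere$$
\end{proof}

\section{The resonant state in the barrier}\label{s7}
We now write $I=I^0$ and $\nu=m^0+(\hf,\hf)-I/h$. Let $E$ and $u$ be the resonance and the resonant state associated with $\lambda$ by Lemma \ref{red}. Then $E=e(I)+h\,\omega\cdot\nu+\cO_\ep(h^2)$.

Define $t_0$ by $e^{\mu_1t_0}=\rho^3$. Let $O$ be the set where $|\log Y_j-\log Y_j(\gamma(t_0))|\le C$ for $j=1,2$, with $C$ large. On $O$ we have $Y_1\asymp\rho^3$ and $Y_2\asymp\ep^{1/10}$.

\begin{lem}\label{near}
Over $O$, a piece of $\Lambda_I$ with real $\vartheta$ is a graph $\xi=i\nabla\varphi_I$, and
\begin{equation}\label{phiI}
\varphi_I=\varphi_0-\sum_jI_j\Bigl(\log\frac{Y_j}{\sqrt{I_j}}+\frac12\Bigr)+\cO(\ep^{3/2})
\end{equation}
in each $C^k$ norm with respect to $\log Y$. With
$$u^\flat=(2\pi)^{-1}|\det\partial_x\vartheta|^{1/2}e^{\nu\cdot\vartheta}e^{-\varphi_I/h},$$
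we have $\|e^{\varphi_I/h}(u-(u^\flat,0))\|_{L^2(O)}=\cO_\ep(h^{4/5})$.
\end{lem}
\begin{proof}
By \eqref{Xi}, the equations $\zeta_j\partial_{\zeta_j}\Xi=I_j$ have a real solution
$$\zeta_j^c(x)=(I_j/Y_j)(1+\cO(\ep^{4/5})).$$
It is holomorphic in $\log Y$ and defines a point of $\Lambda_I$, with $\zeta_j^c=\sqrt{I_j}e^{-\vartheta_j}$. Put
$$\varphi_I=-\Xi(x,\zeta^c)+\sum I_j(\hf-\vartheta_j).$$
This is a primitive of $-i\xi\,dx$ on $\Lambda_I$, and its real part vanishes on the real torus. It satisfies \eqref{phiI}.

On the torus $\zeta_j=\zeta_j^ce^{i\theta_j}$ we have $\re\Xi=\mathrm{const}+\sum I_j\cos\theta_j+\cO(\ep^{9/5})$ in $C^2$. So the saddle point $\theta=0$ is the unique maximum. Cauchy's formula for $K_I$, the saddle point method and Stirling's formula give
$$T_Ie_{m^0}=u^\flat(1+\cO_\ep(h)).$$
For the amplitude we used $\partial_x\vartheta=((\zeta\partial_\zeta)^2\Xi)^{-1}\zeta\partial_\zeta\partial_x\Xi$.

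We estimate the other terms of $T_Ic^{I}$ according to the size of $a=h|m|$. Let $c_1$ be a small constant.

(a) $a\le\ep^{1-\eta/2}$. Use Cauchy's formula on the same torus. The mean of $|K_I|$ there has the same order as the saddle point contribution. Hence
$$|T_Ie_m|\le C_\ep u^\flat\,(\zeta^c)^{m^0-m}\bigl(m!\,h^{|m|}/(m^0!\,h^{|m^0|})\bigr)^{1/2}+\nn .$$
Raising an index to $l$ contributes a factor $\sqrt{hl}/\zeta_j^c\le C\sqrt{hl}\,\rho^3/\ep\le e^{-1}\rho^2/\sqrt{hl}$. Lowering an index $n$ times contributes at most $(C\sqrt\ep/Y_j)^n\le e^{-n}$. So $|T_Ie_m|\le C_\ep u^\flat w_*(m)e^{-|m-m^0|}+\nn$. By Proposition \ref{loc}, these terms add up to $\cO_\ep(h^{4/5})u^\flat$.

(b) $\ep^{1-\eta/2}\le a\le c_1\rho^4$. Cauchy's inequality with both radii equal to $\min(\sqrt a,a/|x|)$ gives
$$|T_Ie_m|\le Ch^{-1/2}e^{-\varphi_0/h}\bigl(C\max(1,|x|/\sqrt a)\bigr)^{|m|}+\nn .$$
We have $w_*(m)\ge(\rho^2/\sqrt a)^{|m|-|m^0|}$ and $a\gg\ep\log(1/\ep)$. So the term of index $m$ is at most $e^{-\varphi_0/h-|m|}+\nn$. Recall that $\varphi_0\ge\varphi_I$.

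(c) $a\ge c_1\rho^4$. Here $w_*\ge e^{c\rho^4/h}$. So this part is $\cO(e^{-c\rho^4/h})$ in $L^2$, whereas $\varphi_I\le C\rho^6$ on $O$. The negligible errors and $u-\tilde u$ are harmless for the same reason.
\end{proof}

\begin{lem}\label{phase}
The function $\varphi_I$ extends as a solution of $|\nabla\varphi_I|^2=V_1-e(I)$ along $\gamma$, from $O$ to a fixed neighbourhood of $x_*$. The estimate \eqref{phiI} remains valid on a tube of fixed width in the coordinates $\log Y$.
\end{lem}
\begin{proof}
Extend $Y$ by the flow of $2\nabla\varphi_0$. For $\varphi_I=\varphi_0-\ep\chi$ and $v=\partial\chi/\partial\log Y$, the equation reads
$$\mu\cdot v-\ep\Bigl|\sum v_j\nabla\log Y_j\Bigr|^2=e(I)/\ep .$$
Since $Y_j\ge c\ep^{1/10}$, the second term is $\cO(\ep^{4/5})$ with all its derivatives. The time involved is $\cO(\log(1/\ep))$. By Gronwall's lemma, the characteristic flow differs from the translation by $t\mu$ by $\cO(\ep^{3/4})$ in $C^k$. This proves the lemma.
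\end{proof}

In particular, $\nabla\varphi_I\to\nabla\varphi_0$ in $C^k$ near $x_*$ as $\ep\to0$. So the minimum $x_I$ exists, and the eikonal equations put it on $\Sigma$. We extend $\vartheta$ by $\dot\vartheta=\omega$. Then $u^\flat$ solves the transport equation, and $(P_1-E)u^\flat=\cO_\ep(h^2)u^\flat$.

Let $\psi$ equal $\varphi_I$ before $\Sigma$. After $\Sigma$, let it be the $C^1$ continuation solving $|\nabla\psi|^2=V_2-e(I)$. Let $\psi_0$ be the same function for $\ep=0$. Along the second arc, $H=\Hess(\psi_0+d_0)$ is initially non-negative and solves
$$\dot H=-2H^2+2(H\,\Hess d_0+\Hess d_0\,H).$$
So it stays non-negative and locally bounded, and there is no caustic before the sea. Near $\gamma$ we have $\psi_0=D$. Indeed, by the uniqueness in (A3), minimal curves to nearby points stay close to $\gamma$, where $|\nabla\psi_0|^2=V$. Thus $\psi\le D+C\sqrt\ep$.

Let $t$ be the time from $\Sigma$ along $2\nabla\psi$. Let $s$ be constant on the flow lines and equal to the arclength from $x_*$ on $\Sigma$. Fix $0<t_1<t_2$, before $\gamma$ reaches the sea, such that $\gamma(t)\notin\mathrm{supp}\,W$ for $t\ge t_1/2$. With a small fixed $s_0$, put
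$$\mathcal T=\{t_0\le t\le t_2,\ |s|\le3s_0\},\qquad\mathcal T'=\{-s_0\le t\le t_1,\ |s|\le s_0\}.$$
For small $t>0$ we have $\partial_t(\varphi_I-\psi)=V_1-V_2+\cO(t^2)$, so $\varphi_I-\psi\ge ct^2$. We cut $u^\flat$ off at a small positive value of $t$. We write $v_1=u_1-u^\flat$ and $v_2=u_2$.

\begin{pro}\label{cross}
With $d=d_{e(I)}$, one has
$$\bigl\|e^{(S(I)-d)/h}(|v_1|+|h\nabla v_1|)\bigr\|_{L^2(\mathcal T')}=\cO_\ep(h|\log h|^{1/2}).$$
\end{pro}
\begin{proof}
We use the weight $\Psi=\psi-g-hG(t)$, where
$$g=c_2\bigl(e^{2\mu_2t}(|s|-s_0)_+^2+(t-t_1)_+^2\bigr),\qquad G=C_\ep t+\arctan(t/\sqrt h).$$
On $\mathcal T$ we have $|\nabla s|+|\nabla t|\le Ce^{-\mu_2t}$. So $2|\nabla g|^2\le\partial_tg$ if $c_2$ is a small constant. If $C_\ep$ is large, it follows that
$$V_j-\re E-|\nabla\Psi|^2\ge c_\ep n_j,$$
where
$$n_1=h+\frac{\sqrt h}{1+t^2/h}+t_+,\qquad n_2=h+\frac{\sqrt h}{1+t^2/h}+t_- .$$
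Note that $n_1n_2\ge ch^{3/2}$ and that $G=\cO_\ep(1)$.

Let $\chi$ be a cutoff in $\mathcal T$ which equals $1$ except where $t\le t_0+1$, $|s|\ge2s_0$ or $2t\ge t_1+t_2$. On the first of these sets, $e^{\Psi/h}v_j=\cO_\ep(h^{4/5})$ in $L^2$ by Lemma \ref{near}. On the other two, $g\ge c\ep^{1/5}\gg\sqrt\ep$, so $e^{\Psi/h}v_j$ is exponentially small by \eqref{crude}. Put
$$\tilde v_j=\chi e^{\Psi/h}v_j,\qquad N_j^2=\|h\nabla\tilde v_j\|^2+\|n_j^{1/2}\tilde v_j\|^2 .$$
We apply Agmon's identity to each of the equations
$$(P_1-E)v_1=-hWv_2-(P_1-E)u^\flat,\qquad(P_2-E)v_2=-hW^*v_1-hW^*u^\flat .$$
The terms with $\nabla\chi$ in the identity are $\cO_\ep(h^{1+8/5})$. The coupling terms are $\cO_\ep(h^{1/4}N_1N_2+h^2N_j)$, since $h\le Ch^{1/4}(n_1n_2)^{1/2}$. The first source contributes $\cO_\ep(h^{3/2})N_1$. The second contributes $\cO_\ep(h|\log h|^{1/2})N_2$, because
$$\int n_2^{-1}e^{-ct_+^2/h}dt=\cO_\ep(|\log h|).$$
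Therefore
$$N_1\le C_\ep(h^{13/10}+h^{1/4}N_2),\qquad N_2\le C_\ep(h|\log h|^{1/2}+h^{1/4}N_1),$$
and $N_1=\cO_\ep(h^{5/4}|\log h|^{1/2})$.

On $\mathcal T'$ we have $g=0$ and $\psi+d-S(I)\ge ct_-^2$. For $t\le0$ this is the non-degeneracy of the minimum. For $t\ge0$ it follows from $\partial_t(\psi+d)=2|\nabla\psi|^2+2\nabla\psi\cdot\nabla d\ge0$. Hence $e^{(S(I)-d-\psi)/h}\le\min(1,Ch^{-1/4}n_1^{1/2})$, and the result follows.
\end{proof}

\section{Connection with the sea}\label{s8}
In this section $\lambda$ is any small real number and $d=d_\lambda$. The functions $f$ are supported in a fixed compact set $K$ containing the island. Note that $\|(P_2-\lambda)v\|_\lambda=0$ for compactly supported $v$.

Non-trapping implies $\nabla V_2\neq0$ on $\{V_2=\lambda\}$. Near this curve, $d$ is $(V_2-\lambda)_+^{3/2}$ times a smooth positive function \cite{HS2}.

\begin{lem}\label{semi}
$\|f\|_\lambda\le Ch^{-2/3}\|e^{-d/h}f\|$.
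\end{lem}
\begin{proof}
Let $v=\pi^{-1}(\im R_2(\lambda+i0))f$. Then $(P_2-\lambda)v=0$. The non-trapping estimate and the Cauchy--Schwarz inequality for $\|\cdot\|_\lambda$ give $\|v\|_{L^2(K)}\le Ch^{-1/2}\|f\|_\lambda$.

Let $\Psi=\theta(d)$, where $\theta=0$ on $[0,2h]$ and $\theta'(r)=1-hr^{-2/3}$ for $r>2h$. Then $\Psi=d+\cO(h)$. Since $V_2-\lambda\asymp d^{2/3}$ on the island, we have $V_2-\lambda-|\nabla\Psi|^2\ge ch$ where $d\ge h$. Take a cutoff $\chi(d/h)$ rising from $0$ to $1$ on $h\le d\le2h$. It satisfies $h^2|\nabla\chi|^2\le Ch^{2/3}$. Agmon's identity gives
$$\|e^{d/h}v\|_{L^2(K)}\le Ch^{-1/6}\|v\|_{L^2(K)} .$$
Now use $\|f\|_\lambda^2=\langle v,f\rangle$.
\end{proof}

A \emph{packet} is a function $f=be^{-F/h}$, with $b\in C_0^\infty$ and $F$ smooth and real, such that $F+d$ has a unique and non-degenerate minimum $S$ on the support of $b$. Its centre, the point of minimum, is assumed to lie on a curve of $-2\nabla d$ starting near $x_*$, with $\tau>0$. Let $H$ be the Hessian of $F+d$ there, and put $\alpha=|\det\partial_x(\tau,y)|^{1/2}$. At the centre we define
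$$\beta=\frac{b\,\alpha}{\sqrt{\det H}},\qquad\sigma=H^{-1}\nabla y\cdot\nabla y+2\int_0^\tau|\nabla y|^2d\tau .$$

\begin{lem}\label{exit}
Uniformly for compact families of packets and of $\lambda$,
$$\|f\|_\lambda=(\pi h/\sigma)^{1/4}\bigl(|\beta|+\cO(h^{1/12})\bigr)e^{-S/h}.$$
\end{lem}
\begin{proof}
Write $f\sim f'$ if $f-f'=(P_2-\lambda)v+r$, with $v$ compactly supported and $\|e^{(S-d)/h}r\|=\cO(h)$. By Lemma \ref{semi}, this implies $\|f-f'\|_\lambda=\cO(h^{1/3})e^{-S/h}$, which is the allowed error.

\emph{Step 1. Two packets $f_1,f_2$ on the same curve, with the same $S,\beta,\sigma$, are equivalent.} Let the curve be $y=0$. Since $\partial_\tau=2\nabla d\cdot\nabla$ and $\mathrm{div}(\alpha^2\nabla d)=0$,
$$\alpha^{-1}e^{-d/h}(P_2-\lambda)e^{d/h}\alpha=-h\partial_\tau-h^2\alpha^{-1}\Delta\alpha=:\mathcal P .$$
Let $G(\tau,y)$ be the centred normal density in $y$ with variance $h(\sigma-2\int_0^\tau|\nabla y|^2)$. It solves $\partial_\tau G=-h|\nabla y|^2\partial_y^2G$, with $|\nabla y|$ taken on the curve.

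Write $f_i=e^{(d-S)/h}\alpha g_i$, and let $(\tau_i,0)$ be the centre of $f_i$. Up to $\cO(h)$ in $L^2$, the function $g_i$ is a Gaussian in $(\tau,y)$. Its mass is $2\pi h\beta$, and its normalized marginal in $y$ is $G(\tau_i,y)$. So it equals $2\pi h\beta\,G(\tau_i,y)\,\partial_\tau\chi_i$, where $\chi_i$ is a normal distribution function of $(\tau-\tau_i-a_iy)/\sqrt h$ for some constant $a_i$. Then
$$\mathcal P\bigl(2\pi\beta(\chi_2-\chi_1)G\bigr)=g_1-g_2+\cO_{L^2}(h).$$
Indeed, the other terms are $\cO(h)$ along the curve and $\cO(h^{1/2})$ near the two centres, with Gaussian decay on the scale $\sqrt h$. A cutoff near the curve adds exponentially small errors.

\emph{Step 2. The turning point.} Let $x(\tau)$ be the curve and let $x_0=x(0)$. For small $\tau\ge0$ put $f_\tau=b(\tau)e^{-F_\tau/h}$, cut off to a small ball about $x_0$, where
\begin{gather*}
F_\tau=S-d(x(\tau))-\nabla d(x(\tau))\cdot(x-x(\tau))+\hf B(\tau)(x-x(\tau))\cdot(x-x(\tau)),\\
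B'=2B^2-\Hess V_2,\qquad B(0)=\sigma^{-1}\mathrm{Id},\\
b'=b\,\mathrm{tr}B,\qquad b(0)=\beta\,(|\nabla V_2(x_0)|/\sigma)^{1/2}.
\end{gather*}
Then $(-h\partial_\tau+P_2-\lambda)f_\tau=\cO(|x-x(\tau)|^3)e^{-F_\tau/h}$. The function $d$ is $C^1$, and $\Hess d\ge-o(1)$ near $x_0$. So $F_\tau+d$ is uniformly convex on the ball, with minimum $S$ at $x(\tau)$. Integrating in $\tau$ gives $f_\tau\sim f_0$.

Let $D_2=\Hess d$ and $H=B+D_2$. Along the curve,
$$D_2'=\Hess V_2-2D_2^2,\qquad(\nabla y)'=-2D_2\nabla y,\qquad\alpha'=-\alpha\,\mathrm{tr}D_2 .$$
Hence $(H^{-1})'=-2+2(D_2H^{-1}+H^{-1}D_2)$. It follows that the two numbers attached to the packet $f_\tau$ do not depend on $\tau>0$. As $\tau\to0$,
$$2\tau\alpha^2\to|\nabla V_2(x_0)|^{-1},\qquad 2\tau\det H\to\sigma^{-1},\qquad H^{-1}\nabla y\cdot\nabla y\to\sigma .$$
So these numbers are $\beta$ and $\sigma$. By Step 1, $f\sim f_0$.

\emph{Step 3. The coherent state.} The function $f_0$ is a coherent state at $(x_0,0)$, with
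$$\|f_0\|^2=\pi h\sigma|b(0)|^2e^{-2S/h}(1+\cO(h^\infty)).$$
The trajectory of $p_2$ through $(x_0,0)$ escapes and never returns to this point. Non-trapping propagation \cite{DZ} therefore gives, for small $T>0$,
$$2\pi h\|f_0\|_\lambda^2=\int_{-T}^T\langle e^{-it(P_2-\lambda)/h}f_0,f_0\rangle\,dt+\cO(h^\infty)\|f_0\|^2 .$$
By the propagation of coherent states \cite{CR}, the integral equals
$$\|f_0\|^2\int_{\mathbb R}e^{-\sigma|\nabla V_2(x_0)|^2t^2/4h}dt\;(1+\cO(h^{1/2})).$$
Hence $\|f_0\|_\lambda^2=(\pi h/\sigma)^{1/2}|\beta|^2e^{-2S/h}(1+\cO(h^{1/2}))$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{s9}
We replace $\delta$ by a small multiple of itself. By Proposition \ref{sep} and Lemma \ref{red}, it is then enough to treat an isolated pair. Its resonance is simple, and its real part is given by Lemma \ref{quasi}.

Put $\lambda=\re E$. Let $\chi$ be a fixed cutoff supported in $\mathcal T'$ and equal to $1$ near $\gamma([0,t_1/2])$. We write
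$$W^*u_1=W^*(\chi u^\flat)+W^*(\chi v_1)+W^*((1-\chi)u_1).$$

By (A3), $D+d_0\ge S_0$, with equality in the island only on the second arc of $\gamma$. So $\min(D,S_0)+d_0\ge S_0+c$ on the support of the last term, with $c$ independent of $\ep$. As $\ep\to0$, we have $S(I)\to S_0$ and $d_\lambda\to d_0$. By \eqref{crude} and Lemma \ref{semi}, the seminorm of the last term is $\cO(e^{-(S(I)+c/2)/h})$.

On $\mathcal T'$ we have $d_\lambda=d_{e(I)}+\cO(h)$. By Proposition \ref{cross} and Lemma \ref{semi}, the seminorm of the second term is $\cO_\ep(h^{1/3}|\log h|^{1/2})e^{-S(I)/h}$.

The first term is a packet with $F=\varphi_I$. Near $x_I$ its amplitude is
$$b=(2\pi)^{-1}|\det\partial_x\vartheta|^{1/2}e^{\nu\cdot\vartheta}(r_0+r_1\cdot\nabla\varphi_I)+\cO_\ep(h).$$
Differentiating the eikonal equation gives $\partial_\lambda d_\lambda=-\tau$. So the minimum of $\varphi_I+d_\lambda$ is
$$S(I)-h\,\tau(x_I)\,\omega\cdot\nu+\cO_\ep(h^2).$$
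By Lemma \ref{exit}, the seminorm of this term has the order $h^{1/4}e^{-S(I)/h}$, and it dominates the other two. We obtain
$$\|W^*u_1\|_\lambda^2=\sqrt{\frac{\pi h}{\sigma_I}}\;\frac{b(x_I)^2\alpha(x_I)^2}{\det H_I}\,e^{2\tau(x_I)\omega\cdot\nu}e^{-2S(I)/h}\bigl(1+\cO_\ep(h^{1/13})\bigr).$$
Substitution in \eqref{golden} proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The first formula follows from \eqref{phiI} and from $d_{e(I)}=d_0+\cO(\ep)$ near $x_*$.

On $\gamma$ we have $|\dot\gamma|=2\sqrt V$, so $\sqrt{V-\lambda}\,|\dot\gamma|\le2V-\lambda$ where $V\ge\lambda$. By (A4), $V(\gamma(t))\asymp e^{2\mu_1t}$ as $t\to-\infty$. Using $\gamma$ as a trial curve, we get for $\lambda\asymp\ep$
$$S_{\rm Ag}(\lambda)\le S_0-\frac\lambda{2\mu_1}\log\frac1\ep+C\ep .$$
Since $e(I)=\mu\cdot I+\cO(\ep^2)$,
$$S(I)-S_{\rm Ag}(e(I))\ge\frac12\Bigl(\frac{\mu_2}{\mu_1}-1\Bigr)I_2\log\frac1\ep-C\ep .$$
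As $I_2\ge c\ep$, the second formula follows.
\end{proof}

\end{document}
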